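\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The non-characterizing slopes of a torus knot\\ beyond its reducing slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which slopes $\frac pq\ge rs$, other than $rs+1$ and $rs+2$, are characterizing for the torus knot $T_{r,s}$. All of them are, apart from one slope for each knot in two explicit families, where the surgery is shared with a cable knot. For almost every torus knot we show that every slope $\frac pq\ge rs$ is characterizing. The proofs use changemaker lattices and holomorphic spheres in symplectic fillings of $S^3$.
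\end{abstract}

\section{Introduction}

A slope $\frac pq$ is \emph{characterizing} for a knot $K_0\subset S^3$ if an orientation preserving homeomorphism $S^3_{p/q}(K)\cong S^3_{p/q}(K_0)$ forces $K=K_0$. All nontrivial slopes are characterizing for the unknot \cite{KMOS} and for the trefoil \cite{OStref}, but this fails for torus knots in general.

For $T_{r,s}$ with $r>s>1$, Ni and Zhang \cite{NZ} proved that slopes greater than $\frac{30}{67}(r^2-1)(s^2-1)$ are characterizing. McCoy \cite{McSharp} lowered the bound to $\frac{43}4(rs-r-s)$, and Ni \cite{NiExc} lowered it to
$$4g(T_{r,s})+4=2(r-1)(s-1)+4.$$
The reducing slope $rs$ is characterizing by work of Greene \cite{GrCab}. McCoy \cite{McNon} showed that only finitely many non-integer slopes fail to characterize a given torus knot, and he gave a conjectural list of them. Issa and McCoy \cite{IM} found the Alexander polynomials that can occur at non-integer slopes greater than $rs-1$. For $T_{5,2}$, see also \cite{NZ2}.

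We look for the exact set of non-characterizing slopes beyond $rs$. The following examples, which are checked in Section~\ref{sect:finish}, show what has to be accounted for.

\begin{exam}\label{ex:int}
Let $w\ge2$, $c\ge2$, $\e=\pm1$, and put
$$r=w^2c+w+\e,\qquad s=(w-\e)c+1,\qquad p=rs+c.$$
Then $T_{r,s}$ has the same $p$--surgery as the $(\frac{p-\e}w,w)$--cable of $T_{s,c}$. For instance, $rs+s-1$ is not characterizing when $r=4s-1$ and $s\ge3$.
\end{exam}

\begin{exam}[McCoy \cite{McNon}]\label{ex:rat}
Let $q\ge2$, $d\ge1$, and put
$$r=q^3d+q^2+1,\qquad s=(q^2-1)d+q,\qquad \tfrac pq=rs+d+\tfrac1q.$$
Then $T_{r,s}$ has the same $\frac pq$--surgery as a cable of a nontrivial torus knot.
\end{exam}

\begin{exam}\label{ex:pretzel}
The knots $T_{5,4}$ and $T_{11,2}$ have the same $21$--surgery \cite{NZ}. The knot $T_{7,4}$ and the hyperbolic pretzel knot $P(-2,3,13)$ have the same $30$--surgery. So other phenomena occur at $rs+1$ and at $rs+2$.
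\end{exam}

Our main result says that, away from these two slopes, Examples~\ref{ex:int} and~\ref{ex:rat} are the only ones.

\begin{thm}\label{thm:main}
Let $r>s>1$, and let $\frac pq\ge rs$ be a slope other than $rs+1$ and $rs+2$. Then $\frac pq$ fails to be characterizing for $T_{r,s}$ if and only if $(r,s,\frac pq)$ occurs in Example~\ref{ex:int} or Example~\ref{ex:rat}.
\end{thm}

Write $\frac rs=[k_0;k_1,\dots,k_m]$ as an ordinary continued fraction with $k_m\ge2$. In Example~\ref{ex:int} we have $\frac rs=[w+\e;w-\e,c]$, and in Example~\ref{ex:rat} we have $\frac rs=[q;q-1,1,q-1,d]$. Hence a torus knot has at most one non-characterizing slope greater than $rs+2$, and it has none unless $\frac rs$ has one of these two shapes. Our second result includes the two omitted slopes.

\begin{thm}\label{thm:generic}
Suppose that
\begin{equation}\label{eq:large}
k_0\ge 4+\max\{k_1,\dots,k_m\}.
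\end{equation}
Then every slope $\frac pq\ge rs$ is characterizing for $T_{r,s}$. Condition (\ref{eq:large}) holds whenever $r>s(s+4)$. It holds for a proportion of the torus knots with $rs\le x$ that tends to $1$ as $x\to\infty$.
\end{thm}

The proofs have two steps. We first show that a knot $K$ with the same surgery as $T_{r,s}$ has the same Alexander polynomial. For integer slopes, this is done by classifying the embeddings of a plumbing lattice allowed by Greene's changemaker theorem. We then build a symplectic disc bounded by $K$ and use it to identify $K$.

All slopes are finite and in lowest terms, with $q>0$. The symbol $\cong$ always respects orientations. The $(j,w)$--cable of a knot has winding number $w$. We write $g(K)$ for the genus and $T$ for $T_{r,s}$.

We do not settle the slopes $rs+1$ and $rs+2$ for every torus knot, and we prove nothing below $rs$. This leaves two questions.

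\begin{ques}
For which torus knots is $rs+2$ characterizing? (For $rs+1$, see Remark~\ref{rem:Berge}.)
\end{ques}

\begin{ques}
Do cables account for all non-characterizing slopes in the interval $[rs-r-s,\,rs-2)$?
\end{ques}

Section~\ref{sect:pre} sets up the lattices. Section~\ref{sect:lattice} classifies their embeddings. Section~\ref{sect:symp} contains the symplectic argument, and Section~\ref{sect:finish} assembles the proofs.

\section{Preliminaries on plumbings and changemakers}\label{sect:pre}

\subsection{The surgered manifold}

Fix $\frac pq>rs$, and put
$$c=p-qrs\ge1,\qquad Y=S^3_{p/q}(T).$$
By \cite{Moser}, $Y$ is Seifert fibred over $S^2(r,s,c)$. Its Euler number is $-\frac p{rsc}$, and its Seifert invariants are
\begin{equation}\label{eq:seifert}
-s^{-1}\bmod r,\qquad -r^{-1}\bmod s,\qquad -q\bmod c.
\end{equation}
Thus $Y$ bounds a negative definite plumbing $X$ on a star-shaped tree $\Gamma$, which is a path if $c=1$. The \emph{weight} of a vertex is minus its self-intersection. The central weight is $1+\lceil\frac qc\rceil$, so all weights are at least $2$.

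The manifold $Y$ is an L-space. Hence any knot $K$ with $S^3_{p/q}(K)\cong Y$ is fibred, satisfies $\tau(K)=g(K)$, and supports the tight contact structure on $S^3$ \cite{OSlens,NiFib,Hedden}.

\subsection{The lattice of an integer surgery}

Let $q=1$, and let $\Lambda$ be $H_2(X)$ with minus its intersection form. Let $\rho_0=s>\rho_1>\dots>\rho_m=1$ be the remainders in the Euclidean algorithm for $\frac rs$, and put $\ell=k_m+c$. Take $\Z^n$ with an orthonormal basis $e_{i,j}$ divided into \emph{blocks} $i=0,\dots,m$, of sizes $k_0,\dots,k_{m-1},\ell$.

One obtains $\Gamma$ by resolving the singularity $x^r=y^s$, blowing up $c$ more times where the proper transform meets the exceptional divisor, and omitting the last exceptional curve. So its vertices are the differences $e_{i,j}-e_{i,j+1}$ within each block, together with
$$u_i=e_{i-1,k_{i-1}}-\sum_{j=1}^{k_i}e_{i,j}-e_{i+1,1}\quad(1\le i<m),\qquad
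u_m=e_{m-1,k_{m-1}}-\sum_{j=1}^{k_m}e_{m,j}.$$
They form a basis of $\sigma_T^\perp$, where $\sigma_T=\sum\rho_ie_{i,j}$. We call this the \emph{standard embedding} of $\Lambda$. Note that $|u_i|^2=k_i+2$ for $i<m$, and $|u_m|^2=k_m+1$.

Every nonzero $x=\sum x_vv\in\Lambda$, expanded in the vertices, satisfies
\begin{equation}\label{eq:artin}
|x|^2\ge2+\sum_v|x_v|\,(|v|^2-2).
\end{equation}
This is Artin's rationality criterion \cite{Artin}; Issa and McCoy \cite{IM} applied such an inequality to changemaker lattices. To prove it we may assume $x_v\ge0$, since replacing each $x_v$ by $|x_v|$ does not increase the norm. Then $|x|^2-\sum x_v(|v|^2-2)=\sum\xi(\xi+1)$, summed over the standard coordinates $\xi$ of $x$, and some $\xi$ is positive.

A nonzero $x\in\Lambda$ is \emph{irreducible} if $y\cdot(x-y)<0$ for all $y\in\Lambda\setminus\{0,x\}$. Distinct vertices have nonpositive product. So the nonzero coefficients of an irreducible vector have a common sign, and its support in $\Gamma$ is connected.

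\subsection{Changemakers}

A \emph{changemaker} is an integer vector $\sigma$ with $1=\sigma_1\le\dots\le\sigma_n$ and $\sigma_i\le1+\sigma_1+\dots+\sigma_{i-1}$. Every integer between $0$ and $\sigma_1+\dots+\sigma_i$ is then a subsum of $\sigma_1,\dots,\sigma_i$. The plumbing $X$ is sharp \cite{OSplumb}, and $\Lambda$ has no unit vector. So Greene's theorem takes the following form.

\begin{thm}[Greene \cite{GrCab,GrLens}]\label{thm:greene}
If $S^3_p(K)\cong Y$, then $\Lambda\cong\sigma^\perp\subset\Z^n$ for a changemaker $\sigma$, and $\sigma$ determines $\Delta_K$.
\end{thm}

Fix an identification $\Lambda=\sigma^\perp$ with $\sigma$ a changemaker. From now on, coordinates refer to this embedding, and $\sigma(f)$ is the entry of $\sigma$ at a basis vector $f$. Every nonzero vector of $\Lambda$ has both a positive and a negative coordinate. In particular, vectors of norm $2$ are differences of basis vectors. So a path of vertices of weight $2$ has the form $f_1-f_2,\ f_2-f_3,\dots$, up to a common sign.

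Call a vector \emph{pointed} if one of its coordinates, its \emph{head}, equals $1$, and all the others are $0$ or $-1$.

\begin{lem}\label{lem:pointed}
A pointed vector $x\in\Lambda$ is irreducible. If $x_v\ne0$, then $v$ or $-v$ is pointed.
\end{lem}
\begin{proof}
If $y\cdot(x-y)\ge0$, then $y$ and $x-y$ involve disjoint sets of coordinates. One of them has no positive coordinate, and so vanishes.

Let $\lambda(y)$ be minus the sum of the coordinates of $y$. For $0\ne y\in\Lambda$ we have $\lambda(y)\le|y|^2-2$, with equality exactly when $y$ is pointed. By (\ref{eq:artin}),
$$|x|^2-2=\sum x_v\lambda(v)\le\sum|x_v|(|v|^2-2)\le|x|^2-2.$$
Hence $|\lambda(v)|=|v|^2-2$ whenever $x_v\neq0$.
\end{proof}

We also use Greene's basis of $\sigma^\perp$. Let $g_1,\dots,g_n$ be the basis of $\Z^n$ with $\sigma(g_i)=\sigma_i$. For $i\ge2$ define $v_i\in\Lambda$ as follows.
\begin{itemize}
\item If $\sigma_i\le\sigma_1+\dots+\sigma_{i-1}$, let $v_i$ be a pointed vector with head $g_i$ in the span of $g_1,\dots,g_i$. If $\sigma_i=\sigma_{i-1}$, choose $v_i=g_i-g_{i-1}$.
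\item Otherwise let $v_i=g_i-2g_1-g_2-\dots-g_{i-1}$, and call $v_i$ \emph{tight}.
\end{itemize}
The $v_i$ form a basis of $\Lambda$, and together with $g_1$ they form a basis of $\Z^n$. Tight vectors are irreducible as well \cite[Section~3]{GrLens}.

\section{The changemaker of an integer surgery}\label{sect:lattice}

In this section $q=1$ and $p=rs+c$. We prove the following rigidity statement.

\begin{thm}\label{thm:lattice}
Suppose that either $c\ge3$ and $(r,s,p)$ does not occur in Example~\ref{ex:int}, or $c\le2$ and (\ref{eq:large}) holds. Then every changemaker $\sigma$ with $\sigma^\perp\cong\Lambda$ is a permutation of $\sigma_T$. Consequently, $S^3_p(K)\cong Y$ implies $\Delta_K=\Delta_T$.
\end{thm}

The last sentence follows by applying Theorem~\ref{thm:greene} to both $K$ and $T$.

\subsection{The case when $c\ge3$}

Let $C\subset\Gamma$ be the path formed by the vertices $e_{m,j}-e_{m,j+1}$. After negating the embedding if necessary, they become $f_j-f_{j+1}$ for a set $J=\{f_1,\dots,f_\ell\}$ of basis vectors. On $J$ the vector $\sigma$ has a constant value $t$. It takes this value nowhere else, because the standard embedding shows that a vector of norm $2$ is either in the span of $C$ or orthogonal to it.

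Put $u=u_m$. Its products with $C$ show that, for some integer $\delta$, it has coordinate $\delta-1$ on $f_1,\dots,f_{k_m}$ and coordinate $\delta$ on the other $c$ elements of $J$. Since $k_m(\delta-1)^2+c\delta^2\le k_m+1$, we have $\delta\in\{0,1\}$.

\begin{lem}\label{lem:delta0}
If $\delta=0$, then $\sigma$ is a permutation of $\sigma_T$.
\end{lem}
\begin{proof}
Let $V_i$ be the span of the blocks $i,\dots,m$, and let $\sigma^i$ be the projection of $\sigma_T$ to $V_i$. We show by descending induction on $i$ that the $e_{i',j}$ with $i'\ge i$ can be identified with distinct basis vectors of our embedding, so that every vertex whose standard expression lies in $V_i$ keeps that expression. This holds for $i=m$, and the case $i=0$ proves the lemma.

Assume it for some $i\ge1$. The vertices in $V_i$ span the orthogonal complement of the primitive vector $\sigma^i$ in $V_i$. So the projections to $V_i$ of any vertex under the two embeddings differ by $y\sigma^i$ for some $y\in\Z$.

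For a vertex of weight $2$ in block $i-1$ we have $y=0$, since $|\sigma^i|^2>2$. For $u_i$ we also have $y=0$. If $i=m$, this is the hypothesis. If $i<m$ and $y\ne0$, then $u_i$ has $k_i$ nonzero coordinates in block $i$, because $\rho_i\ge2$. It has at least $\ell-1\ge4$ more in block $m$, which contradicts $|u_i|^2=k_i+2$.

Hence $u_i$ is its standard projection plus a unit vector orthogonal to $V_i$. As $u_i\cdot\sigma=0$, that unit vector is a basis vector, which we name $e_{i-1,k_{i-1}}$. The vertices of weight $2$ in block $i-1$ then name the rest of the block, one vector at a time.
\end{proof}

Now suppose that $\delta=1$. The projection of $u$ to the span of $J$ is
$$\Phi=f_{k_m+1}+\dots+f_\ell.$$
Since $u$ has a negative coordinate, $c\le k_m$. So $\ell\ge2c$.

Deleting $C$ from $\Gamma$ leaves a path $A$ starting at $u$ and a path $B$ starting at $u'=u_{m-1}$. If $m=1$, then $B$ is empty. Let $\mu(x)$ and $\mu'(x)$ be the coefficients of $u$ and $u'$ in $x\in\Lambda$, with $\mu'=0$ if $m=1$. Let $L_A$ be the lattice of $A$ with the weight of $u$ lowered by $c$. Let $L_B$ be the lattice of $B$ with the weight of $u'$ lowered by $1$.

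Define a linear map $b\colon\Lambda\to\Z^J$ to be the identity on $C$, to send $u\mapsto\Phi$ and $u'\mapsto-f_1$, and to vanish on the other vertices. Let $x_A$ and $x_B$ be the parts of $x$ supported on $A$ and $B$. Comparing products of vertices shows that $x\mapsto(x_A,x_B,b(x))$ is an isometry
\begin{equation}\label{eq:model}
\Lambda\cong\Big\{(x_A,x_B,b)\in L_A\oplus L_B\oplus\Z^J\ :\ \sum b_j=c\mu-\mu'\Big\}.
\end{equation}
The vectors $x$ and $b(x)$ have the same products with $C$. So the projection of $x$ to $\Z^J$ is
$$b(x)+\alpha(x)(f_1+\dots+f_\ell)$$
for a linear map $\alpha\colon\Lambda\to\Z$ that vanishes on $C$ and on $u$. Call the sum of the coordinates of $x$ in $J$ its \emph{$J$--sum}. It is congruent to $c\mu(x)-\mu'(x)$ modulo $\ell$.

\begin{lem}\label{lem:irred}
Let $x\in\Lambda$ be irreducible.

(1) If $\mu(x)=0$, then $\pm x$ is a sum of consecutive vertices of $A\setminus\{u\}$ or of the path $B\cup C$.

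(2) If the $J$--sum of $x$ is congruent to $0$ or $\pm1$ modulo $\ell$, then $\mu(x)=0$.
\end{lem}
\begin{proof}
On a path with weights $d_1\ge1$ and $d_2,\dots,d_h\ge2$ we have
$$y\cdot y'=(d_1-1)y_1y_1'+\sum_{i\ge2}(d_i-2)y_iy_i'+\sum_{i\ge1}(y_i-y_{i+1})(y_i'-y_{i+1}'),$$
where $y_{h+1}=y'_{h+1}=0$. If $y$ has nonnegative coefficients and $\bar y$ is the sum of the vertices in its support, it follows that
\begin{equation}\label{eq:path}
\bar y\cdot(y-\bar y)\ge(d_1-1)\bar y_1(y_1-\bar y_1)\ge0.
\end{equation}
We may assume that $x$ has nonnegative coefficients. Its support is connected, so (\ref{eq:path}) gives (1).

For (2), we claim that $\mu,\mu'\in\{0,1\}$. We work in the model (\ref{eq:model}). Suppose first that $c\mu-\mu'\ge c$. Choose $b'\in\Z^J$ with $0\le b'_j\le\max\{b_j,0\}$ and $\sum b'_j=c$. Then $y=(\bar x_A,0,b')$ lies in $\Lambda$, and $y\cdot(x-y)\ge0$. So $x=y$ and $(\mu,\mu')=(1,0)$.

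Suppose next that $c\mu-\mu'<c$. Then some $b_j\le0$. If $\mu'\ge2$, the vector $y=(0,\bar x_B,-f_j)$ differs from $0$ and $x$, and by (\ref{eq:path})
$$y\cdot(x-y)\ge k_{m-1}(\mu'-1)-(b_j+1)\ge0.$$
This is impossible. So $\mu'\le1$, and hence $\mu\le1$. The claim follows.

If $\mu=1$, the $J$--sum is therefore $c$ or $c-1$ modulo $\ell$. Since $3\le c\le\ell/2$, it is not $0$ or $\pm1$ modulo $\ell$.
\end{proof}

\begin{lem}\label{lem:alpha}
The map $\alpha$ vanishes.
\end{lem}
\begin{proof}
A tight $v_i$ has $J$--sum $0$ if $\sigma_i<t$, has $J$--sum $1$ if $\sigma_i=t$, and has $J$--sum $-\ell$ or $-\ell-1$ if $\sigma_i>t$. By Lemma~\ref{lem:irred} it has $\mu=0$. The $v_i$ span $\Lambda$, so some pointed $v_i$ has $\mu\ne0$. By Lemma~\ref{lem:pointed}, $u$ or $-u$ is pointed. It must be $-u$, since $u$ has $c$ positive coordinates in $J$. Let $g$ be the head of $-u$; then $\sigma(g)\ge ct>1$.

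By Lemma~\ref{lem:pointed} again, $\Lambda$ is spanned by $u$, the tight $v_i$, and pointed vectors of the form $\pm v$ with $v\ne u$ a vertex. Let $x$ be a vector of one of the last two kinds. We must show that $\alpha(x)=0$, and we may assume that $x$ is not in the span of $C$.

Apply Lemma~\ref{lem:irred}(1). If the support of $x$ meets $C$, then $\pm x$ consists of an initial segment of $B$ and the first $j-1$ vertices of $C$, for some $j$. Exchanging the coordinates $f_1$ and $f_j$ removes these $j-1$ vertices, and it preserves $\sigma$ and $\alpha(x)$. After this change, $\pm x$ is a sum of consecutive vertices of $A\setminus\{u\}$ or of $B$. So $|x\cdot u|\le1$, and each of the $c$ coordinates of $x$ occurring in $\Phi$ equals $\alpha(x)$. Moreover, $x$ still has a single positive coordinate, equal to $1$, say at $h$. Its coordinate at $g$ is at least $-1$, since $\sigma(g)>1$.

Suppose that $\alpha(x)\ne0$, so that $\alpha(x)\le-1$. The coordinates in $\Phi$ contribute at least $c$ to $x\cdot(-u)$. Only $g$ and $h$ can contribute negatively, each by at most $1$. A negative contribution from $g$ gives $\sigma(h)>\sigma(g)$, and one from $h$ gives $\sigma(g)>\sigma(h)$. Hence $x\cdot(-u)\ge c-1\ge2$, a contradiction.
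\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice} for $c\ge3$]
By Lemma~\ref{lem:delta0} we may assume that $\delta=1$. By Lemma~\ref{lem:alpha} and (\ref{eq:model}), forgetting the coordinates in $J$ embeds $L_A\oplus L_B$ isometrically in $\Z^{n-\ell}$. These two lattices have the same rank.

Let $\eta\in\Z^n$ be the vector with $\eta\cdot g_1=0$ and $\eta\cdot v_i=\mu(v_i)$ for all $i$. If $\sigma_i\le t$, then $v_i$ has $J$--sum $0$ or $1$, so $\mu(v_i)=0$. By induction on $i$, the vector $\eta$ vanishes on every $g_i$ with $\sigma_i\le t$, and in particular on $J$.

Thus $\eta\in\Z^{n-\ell}$ is dual to $u$ with respect to the vertex basis of $L_A\oplus L_B$. Its norm is the integer $\det(A\setminus\{u\})/\det L_A$. The two determinants are consecutive continuants, hence coprime. So $\det L_A=1$.

A nonempty path with all weights at least $2$ has determinant at least $2$. Blowing down repeatedly, we conclude that the weights of $L_A$ are $1,2,\dots,2$. Therefore
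$$k_m=c,\qquad m\le2,$$
since for $m\ge3$ the path $A$ contains $u_{m-2}$. Also, $L_A$ is the span of $k_{m-1}$ basis vectors, and $\sigma$ equals $ct$ on each of them.

If $m=1$, these vectors and $J$ exhaust the basis. Then $t=1$ and $s=k_1=c$, so $\sigma$ is a permutation of $\sigma_T$.

If $m=2$, then $L_B$ lies in the span of the remaining $k_0$ basis vectors. The $k_0-1$ vertices of $B\setminus\{u'\}$ have weight $2$, so $\sigma$ has a constant value $t'$ on these vectors. Write $u'=y-f_1$, so that $y\cdot\sigma=t$. Then $t'$ divides every entry of $\sigma$, and $t'=1$.

The $k_0$ coordinates of $y$ therefore add up to $t$. All but one of them are equal, and the remaining one differs from the others by $1$. Hence $t\equiv\pm1\pmod{k_0}$ and $k_0|y|^2-t^2=k_0-1$. Since $|y|^2=k_1+1$, we get
$$t^2=k_0k_1+1.$$
In particular $t\ge2$, and the changemaker condition gives $t\le k_0+1$. It follows that $k_0=t+\e$ and $k_1=t-\e$ for some $\e=\pm1$. So $\frac rs=[t+\e;t-\e,c]$. This is Example~\ref{ex:int} with $w=t$, which was excluded.
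\end{proof}

\subsection{The case when $c\le2$ and $k_0$ is large}

\begin{proof}[Proof of Theorem~\ref{thm:lattice} for $c\le2$]
After a change of sign, we can identify block $0$ with a set of basis vectors so that the vertices $e_{0,j}-e_{0,j+1}$ keep their expressions. The two projections of any other vertex to this block differ by a multiple of $\sum_je_{0,j}$. A nonzero multiple would give that vertex weight at least $k_0-1$, contrary to (\ref{eq:large}). So the two embeddings agree on block $0$.

Forget this block, and let $\sigma'\in\Z^{n'}$ be what remains of $\sigma_T$. The standard embedding projects onto
$$\Lambda'=\{x\in\Z^{n'}:\sigma'\cdot x\equiv0\bmod s\},$$
whose dual is $\Z^{n'}+\Z\frac{\sigma'}s$. The other embedding projects onto an isometric lattice. So it gives a lattice $U\cong\Z^{n'}$ lying between $\Lambda'$ and its dual. If $U=\Z^{n'}$, then the two embeddings of $\Lambda$ differ by a signed permutation, and we are done.

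Otherwise $U$ contains a unit vector $x+\frac ab\sigma'$, where $x\in\Z^{n'}$, $\gcd(a,b)=1$, and $b>1$ divides $s$. Its norm is an integer, so $b$ divides $|\sigma'|^2=rs+c-k_0s^2$. Hence $b=c=2$, the number $s$ is even, and $\sigma'$ has exactly four odd entries.

Block $m$ already supplies $k_m+2$ odd entries. So $k_m=2$, and $\rho_0,\dots,\rho_{m-1}$ are all even. Consecutive remainders are coprime, so $m=1$ and $s=2$. In this case the three vertices $e_{1,j}-e_{1,j+1}$ show that $\sigma$ has a constant value $t$ outside block $0$. The vertex $u_1$ shows that $\sigma=2t$ on block $0$. Again $\sigma$ is a permutation of $\sigma_T$.
\end{proof}

\section{From the Alexander polynomial to the knot}\label{sect:symp}

We now allow any slope $\frac pq>rs$.

\begin{thm}\label{thm:symp}
If $S^3_{p/q}(K)\cong Y$ and $\Delta_K=\Delta_T$, then $K=T$.
\end{thm}

The cobordism below is a toric version of Gay's handle attachment \cite{Gay}. The use of a holomorphic pencil to study a symplectic surface follows Boileau and Orevkov \cite{BO}. The last step adapts Gordon's argument on ribbon concordances \cite{GoRib}; see also \cite{Baker}. For the standard facts on holomorphic spheres we refer to \cite{McDuff,Wendl}.

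Throughout, $K$ is as in Theorem~\ref{thm:symp}, and $g=g(K)=g(T)$.

\subsection{A symplectic filling of $S^3$}

The fibration of the exterior $N$ of $K$ is a rational open book on $Y$. It supports a contact structure $\xi_K$, unique up to isotopy \cite{BEV}. Define $\xi_T$ in the same way. Write $\frac pq=a_0-1/(a_1-\dots-1/a_h)$ with all $a_i\ge2$.

\begin{lem}\label{lem:cob}
There is a strong symplectic cobordism $W$ from $(Y,\xi_K)$ to the standard contact $S^3$ with the following properties.

(1) It contains a symplectic disc $D$ and symplectic spheres $S_1,\dots,S_h$, which meet positively and orthogonally in a linear chain, in this order.

(2) The boundary of $D$ is a transverse representative of $K$ in $S^3$, with self-linking number $2g-1$.

(3) Let $\Sigma$ be the class of $D$ capped off by a Seifert surface. Then $\Sigma,S_1,\dots,S_h$ is a basis of $H_2(W)$, with self-intersections $-a_0,\dots,-a_h$.
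\end{lem}
\begin{proof}
Let $\theta\colon N\to S^1$ be the fibration. On a collar of $\partial N$, use the meridional angle $x=\theta$ and a longitudinal angle $y$. The Thurston--Winkelnkemper construction gives a contact form $\beta$ on $N$ with $d\beta$ positive on the pages. On the collar $\beta=a\,dx+b\,dy$, where $a,b>0$ depend only on the outward collar coordinate and satisfy $b'>0$ and $ab'-a'b>0$.

Enlarge the collar and continue the curve $(a,b)$, subject to the last two inequalities, until it reaches the ray $pa+qb=0$. Collapsing the boundary circles of slope $\frac pq$, as in \cite{Lerman}, gives $(Y,\xi_K)$.

Consider the piece $[t_0,t_1]\times Y$ of the symplectization, with form $d(t\beta)$, where $t_0>0$ is small and $t_1$ is large. Over the collar it is toric, with moment map $(P,Q)=(ta,tb)$. Make the symplectic cut that removes $\{P<-1\}$ and collapses the meridians over $P=-1$. This creates a corner at $(-1,\frac pq)$, with normals $(1,0)$ and $(p,q)$. Resolve it by small toric cuts. The new compact edges give $S_1,\dots,S_h$, and the edge $P=-1$ gives $D$.

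The resulting manifold $W$ is the trace of the usual chain of integer surgeries for $\frac pq$--surgery on $K$, turned upside down and with its orientation reversed. This gives (1) and (3).

Near $t=t_1$, the primitive $t\beta+d\theta$ descends to $W$, because its $dx$ coefficient $P+1$ vanishes along the cut. For large $t_1$ it restricts to a positive contact form on the top boundary, which is therefore convex. That contact form is supported by the open book of $K$, with binding $\partial D$. So the contact structure is the standard one, and (2) holds.
\end{proof}

\begin{lem}\label{lem:fill}
The plumbing $X$ has a symplectic form that strongly fills $(Y,\xi_K)$, and for which the spheres of $\Gamma$ are symplectic and meet positively and orthogonally.
\end{lem}
\begin{proof}
We first treat $\xi_T$. The Euler number of $Y$ is negative, so $Y$ has a contact form whose Reeb flow is the circle action. The orbits are transverse to the pages of the open book of $T$, and the binding is an orbit. So this form defines $\xi_T$. The associated orbifold disc bundle is a convex symplectic filling. Resolving its cyclic singularities gives the required form on $X$. By adjunction its first Chern class is $-\kappa$, where $\kappa(v)$ is the weight of $v$ minus $2$.

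We use two known results. First, if an open book of genus $g$ with connected binding has nonzero contact invariant, then so does the rational open book on each surgery of slope at least $2g$ on the binding \cite[Theorem~1.2]{HP}. Thus $\xi_K$ and $\xi_T$ are tight.

Second, every tight contact structure on $Y$ is obtained by Legendrian surgery on the plumbing diagram of $X$, and it is determined by the vector $\nu$ of rotation numbers. This is \cite[Theorem~1.3]{Ghiggini} for L-spaces with three singular fibres and central weight $2$. It is due to Wu \cite{Wu} for larger central weight, and to Giroux and Honda \cite{Giroux,Honda} for lens spaces. Here $|\nu(v)|\le\kappa(v)$, and replacing $\nu$ by $-\nu$ reverses the coorientation.

Lemma~\ref{lem:cob} applies to $T$ as well as to $K$. In both cases adjunction gives $c_1(\Sigma)=2g-a_0$ and $c_1(S_i)=2-a_i$. So the two cobordisms have the same $c_1^2$, Euler characteristic and signature. Hence $\xi_K$ and $\xi_T$ have the same invariant $d_3$.

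Let $G$ be minus the intersection matrix of $X$. It follows that the rotation vectors of both contact structures satisfy $\nu^{\top}G^{-1}\nu=\kappa^{\top}G^{-1}\kappa$. All entries of $G^{-1}$ are positive, so $\nu=\pm\kappa$. Thus $\xi_K$ is $\xi_T$ up to coorientation. If the coorientations differ, we negate the symplectic form and reverse the orientations of the spheres.
\end{proof}

Now $Z=X\cup W$ is a strong filling of the standard $S^3$. By the theorem of Gromov and McDuff, it is a symplectic blow-up of a ball. So $H_2(Z)$ has a basis of disjoint symplectic exceptional spheres $\epsilon_i$, which we number by increasing area.

\subsection{Holomorphic spheres}

Complete $Z$ to $\widehat Z$, and extend $D$ by the cone on its boundary to get $\widehat D$. Identify the end of $\widehat Z$ with that of $\C^2$, with coordinates $(z_1,z_2)$. By Bennequin's theorem \cite{Benn} and contact isotopy extension, we may assume that $\partial D$ is a closed braid $C^1$--close to a multiple cover of the circle $z_2=0$. In the end, $\widehat D$ is then a multivalued graph of small slope over the $z_1$--plane, and it lies in $\{|z_2|<|z_1|\}$.

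For large $R$, choose a tame almost complex structure $\mathcal J$ such that:
\begin{itemize}
\item the spheres of $\Gamma$, the $S_i$, and $\widehat D\setminus\{|z_1|>R\}$ are holomorphic;
\item the lines $z_1=\text{const}$ with $|z_1|\ge R$ are holomorphic;
\item $\mathcal J$ is standard where $\max\{|z_1|,|z_2|\}\ge2R$.
\end{itemize}
In the end, this is done by adding to the standard structure a small antilinear map from the $z_1$--direction to the $z_2$--direction, and cutting it off.

Compactify both coordinates, to obtain a closed symplectic manifold $M$ on which $\mathcal J$ is tame. Let $F$ and $H$ be the classes of $\{z_1=\infty\}$ and $\{z_2=\infty\}$. Every closed holomorphic curve meets $F$ and $H$ nonnegatively, and $H_2(Z)$ is the orthogonal complement of these two classes.

\begin{lem}\label{lem:theta}
The union $\Theta$ of the simple holomorphic spheres with class in $H_2(Z)$ consists of $\Gamma$, the $S_i$, and one more sphere $E$. Its components form a basis of $H_2(Z)$. It has the same plumbing as the exceptional divisor of a sequence of blow-ups over a point of $\C^2$. It meets $\widehat D$ transversely in a single point.
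\end{lem}
\begin{proof}
For a simple sphere in the class $\sum n_i\epsilon_i$, the adjunction inequality reads $\sum n_i(n_i+1)\le2$. Its area is positive. So the sphere is embedded, and its class is
$$\epsilon_i-\sum_{j\in I}\epsilon_j,\qquad I\subset\{1,\dots,i-1\}.$$
Call $i$ its head. Two distinct spheres cannot have the same head, as they would intersect negatively.

The number of spheres in $\Gamma\cup\bigcup S_i$ is $b_2(Z)-1$, so exactly one index $i_0$ is not among their heads. The exceptional class $\epsilon_{i_0}$ has a stable holomorphic representative, and all of its components have class in $H_2(Z)$. The largest of their heads must be $i_0$. This gives $E$. Every index $i$ is now the head of exactly one sphere $\Theta_i$, with index set $I_i$. So the $\Theta_i$ form a basis. All of them except $E$ have square at most $-2$, so $E=\Theta_1$.

For $i<j$ we have $0\le\Theta_i\cdot\Theta_j=|I_j\cap\{i\}|-|I_i\cap I_j|$. If $1\in I_i\cap I_j$, it follows that $i\in I_j$, that $I_i\cap I_j=\{1\}$, and that $\Theta_i\cdot\Theta_j=0$. This cannot hold for all pairs among three indices. So $\Theta_1$ meets at most two other spheres, and these are disjoint. Deleting $\epsilon_1$ is therefore a blow-down of the weighted graph, and it leaves a system of classes of the same kind. By induction the graph blows down to the empty graph. It is connected, since each component contains a vertex of square $-1$.

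Finally, define $q_{h+1}=0$, $q_h=1$ and $q_{i-1}=a_iq_i-q_{i+1}$, so that $q=q_0>\dots>q_h=1$. The class $\widetilde\Sigma=q\Sigma+\sum_{i\ge1}q_iS_i$ is orthogonal to $\Gamma$ and to the $S_i$. It is primitive in $H_2(Z)$, because $H_2(Z,W)\cong H^2(X)$ is torsion free. By unimodularity, $\widetilde\Sigma\cdot E=\pm1$.

The sphere $E$ misses $\{|z_1|\ge R\}$, since $E\cdot F=0$. So all its intersections with $\widehat D$ and the $S_i$ are positive. If $q=1$, it meets $\widehat D$ once. If $q\ge2$, it misses $\widehat D$, which then meets $\Theta$ only in its one point on $S_1$.
\end{proof}

The boundary of a regular neighborhood of $\Theta$ is thus $S^3$. It meets $\widehat D$ in a meridian of one component of $\Theta$, so in an algebraic knot $K_0$. Removing this neighborhood, and truncating the end, leaves a concordance from $K_0$ to $K$ in a homology $S^3\times[0,1]$. Its exterior $V$ is homotopy equivalent to $\widehat Z\setminus(\Theta\cup\widehat D)$.

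\begin{lem}\label{lem:onto}
The map $\pi_1(N)\to\pi_1(V)$ is onto.
\end{lem}
\begin{proof}
The class $F$ contains an embedded holomorphic sphere of square $0$. So every point of $M$ lies on a stable genus zero curve in this class; call these curves fibres. The irreducible fibres are embedded and miss $\Theta$, and they form a smooth sphere bundle on an open subset of $M$.

A reducible fibre consists of components of $\Theta$ and one further sphere, of class $F-\sum n_i\epsilon_i\ne F$. Each $\epsilon_i$ is a nonnegative combination of components of $\Theta$, so $n_i\ge0$. Two distinct spheres of this kind intersect nonnegatively, so they involve disjoint sets of the $\epsilon_i$. Hence there are only finitely many reducible fibres.

Over $\{|z_1|\ge R\}$ the pair $(\widehat Z,\widehat D)$ is a fibre bundle. So we may replace $V$ by
$$V'=\widehat Z\setminus\big(\Theta\cup\widehat D\cup\{|z_1|>R\}\big).$$
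Each fibre meeting $V'$ crosses the disc $\Omega=\{|z_1|\le R,\ z_2=3R\}\subset V'$ once, transversely. The tangencies of the holomorphic curve $\widehat D\setminus\{|z_1|>R\}$ with the irreducible fibres are isolated. So the fibres that are reducible or tangent to $\widehat D$ correspond to a closed countable subset of $\Omega$.

Any loop in $V'$ can be perturbed off these fibres. Their complement in $V'$ is a bundle of punctured planes over a connected base, with a section contained in $\Omega$. Loops in the section contract in $\Omega$. So $\pi_1(V')$ is generated by loops in the single fibre $z_1=R$. That fibre lies in the end of $\widehat Z\setminus\widehat D$, which is homotopy equivalent to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Let $N_0$ be the exterior of the fibred knot $K_0$, and put $g_0=g(K_0)$. The invariant $\tau$ is preserved by concordance in a homology $S^3\times[0,1]$ \cite{OStau}. So $g=\tau(K)=\tau(K_0)=g_0$.

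Let a tilde denote the infinite cyclic cover, and use rational coefficients. As $V$ is a homology circle, the pair $(\widetilde V,\partial\widetilde V)$ satisfies Poincar\'e duality in dimension three \cite{Milnor}. Its boundary is homotopy equivalent to a closed surface of genus $2g$. So the image of $H_1(\partial\widetilde V)$ in $H_1(\widetilde V)$ has dimension $2g$.

By Lemma~\ref{lem:onto}, the map $H_1(\widetilde N)\to H_1(\widetilde V)$ is onto. It is therefore an isomorphism, and $H_2(\widetilde V)\cong H^1(\widetilde V,\partial\widetilde V)=0$. The group $\pi_1(\widetilde N)$ is free, hence residually torsion-free nilpotent. By Stallings' theorem \cite{Stallings}, it injects into $\pi_1(\widetilde V)$. Thus $\pi_1(N)\to\pi_1(V)$ is an isomorphism.

We obtain a homomorphism $\pi_1(N_0)\to\pi_1(N)$ that preserves meridian and longitude. It is induced by a map of degree one, so it is onto. Both commutator subgroups are free of rank $2g$, so it is an isomorphism. By Waldhausen's theorem, $K$ is $K_0$ or its mirror image. Since $\tau(K)=\tau(K_0)>0$, we get $K=K_0$. Algebraic knots are determined by their Alexander polynomials \cite{Le}, so $K=T$.
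\end{proof}

\section{Finishing the proofs of Theorems~\ref{thm:main} and~\ref{thm:generic}}\label{sect:finish}

\begin{proof}[Verification of the examples]
In Example~\ref{ex:int}, put $k=w-\e$. Then $s-1=kc$, $w^2s-1=kr$ and $w^2s^2-1=kp$. So $j=(ws^2-\e)/k$ is an integer prime to $w$, and $p=wj+\e$. By \cite[Corollary~7.3]{GoSat}, the $p$--surgery on the $(j,w)$--cable of $T_{s,c}$ is $S^3_{p/w^2}(T_{s,c})$. Since $p-w^2sc=r$, this manifold fibres over $S^2(s,c,r)$ with Euler number $-\frac p{rsc}$. Its invariants (\ref{eq:seifert}) agree with those of $Y$, because
$$w^2s\equiv1\pmod r,\qquad r\equiv c\pmod s,\qquad s\equiv1\pmod c.$$

For $q\ge2$, McCoy \cite[Proposition~1.5]{McNon} proved that $T$ shares its $\frac pq$--surgery with a cable of a nontrivial torus knot exactly when
$$r=\frac{sq^3\pm1}{q^2-1},\qquad p=\frac{s^2q^4-1}{q^2-1},\qquad q=\Big\lfloor\frac rs\Big\rfloor,\qquad s>q.$$
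Here $\frac pq>rs$ only for the minus sign, and then $qs-1=(q^2-1)c$. So $c=qd+1$ with $d\ge1$. The solutions with $\frac pq>rs$ are thus precisely those of Example~\ref{ex:rat}.

The $30$--surgery on $P(-2,3,13)$ fibres over $S^2(2,4,7)$ \cite{BH}. Its Euler number is $\pm\frac{15}{28}$, and for each sign this determines the Seifert invariants. So the manifold is $\pm S^3_{30}(T_{7,4})$. The linking form excludes the minus sign, since $-1$ is not a square modulo $30$.
\end{proof}

\begin{lem}\label{lem:lens}
For $q\ge2$, the slope $rs+\frac1q$ is characterizing for $T$.
\end{lem}
\begin{proof}
Here $Y$ is a lens space. So a knot with the same surgery is a torus knot $T_{a,b}$ by \cite{CGLS}. It is nontrivial by \cite{KMOS}, and we may take $a,b>1$. By \cite[Proposition~2.4]{NZ} and its proof, $(a^2-1)(b^2-1)=(r^2-1)(s^2-1)$, and $T_{a,b}=T$ unless $q=2$ and $p=2rs+1=2ab-1$.

In that case $a^2b^2-r^2s^2=p$, and so $a^2+b^2=r^2+s^2+p$. We have $L(p,2s^2)\cong L(p,2b^2)$ by \cite{Moser}, and $2a^2\cdot2b^2\equiv1\pmod p$. After exchanging $a$ and $b$ if necessary, $a^2\equiv s^2\pmod p$. Write $a^2=s^2+(v+1)p$, so that $r^2=b^2+vp$. Then $a^2b^2-r^2s^2=p$ becomes $(v+1)b^2-vs^2=1$. It follows that
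$$(r-vs)^2=b^2+v+v^2s^2=(v^2+v+1)b^2.$$
So $v^2+v+1$ is a square, and $v=0$ or $v=-1$. Then $b=1$ or $s=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the slopes in Examples~\ref{ex:int} and~\ref{ex:rat} are not characterizing. The slope $rs$ is characterizing by \cite{GrCab}, as noted in \cite{NZ}. Let $\frac pq$ be any other slope covered by the theorem, and suppose that $S^3_{p/q}(K)\cong Y$.

If $q=1$, then $c\ge3$, and Theorem~\ref{thm:lattice} gives $\Delta_K=\Delta_T$.

If $q\ge2$, we may assume that $c\ge2$, by Lemma~\ref{lem:lens}. Then $Y$ has three singular fibres and bounds a negative definite plumbing with central weight at least $2$. For such a manifold, the main theorem of Issa and McCoy \cite{IM} provides a torus knot or a cable of a torus knot $K'$ with $S^3_{p/q}(K')\cong Y$ and $\Delta_{K'}=\Delta_K$. We are not in Example~\ref{ex:rat}, so $K'$ is a torus knot. As $\frac pq\notin\{rs\pm1,rs\pm\frac12\}$, we have $K'=T$ by \cite[Proposition~2.4]{NZ}. Again $\Delta_K=\Delta_T$.

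In both cases Theorem~\ref{thm:symp} gives $K=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
In Examples~\ref{ex:int} and~\ref{ex:rat} we have $k_0\le k_1+2$, so (\ref{eq:large}) excludes them. By Theorem~\ref{thm:main}, only the slopes $rs+1$ and $rs+2$ remain. They are covered by Theorems~\ref{thm:lattice} and~\ref{thm:symp}. Since $k_i\le s$ for $i\ge1$, condition (\ref{eq:large}) holds when $r>s(s+4)$.

The number of torus knots with $rs\le x$ has order $x\log x$. We count those for which (\ref{eq:large}) fails and $k_0=k$. They have $s\le\sqrt{x/k}$, so there are $O(x/k)$ of them.

For $k\ge4$ there is a second bound. Some $k_i$ with $i\ge1$ is at least $k-3$. The preceding convergent gives $br\equiv a\pmod s$ with $1\le b<s$ and $0<|a|\le\frac s{(k-3)b}$. For given $s$ and $b$, at most $\frac{2s}{(k-3)b}$ residues of $r$ satisfy this. Summing over $b$ and $s$ gives $O(x\log x/k^2)$ knots.

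Use the first bound for $k\le\log x$ and the second for larger $k$. In total, (\ref{eq:large}) fails for $O(x\log\log x)$ knots.
\end{proof}

\begin{rem}\label{rem:Berge}
The slope $rs+1$ is characterizing for $T$ if and only if no other Berge knot has the same $(rs+1)$--surgery. Indeed, by \cite{GrLens}, a knot with this surgery has the Alexander polynomial of a Berge knot with the same surgery, and Theorem~\ref{thm:symp} applies if that Berge knot is $T$. For a given torus knot this is a finite check.
\end{rem}

\end{document}
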